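\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\st}{\,:\,}
\newcommand{\prob}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\ex}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\sets}{\mathcal{P}}
\newcommand{\tours}{\mathcal{Q}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\adv}{\operatorname{adv}}

\title{Decomposition of Probability Marginals\\ in Systems with Bounded Flow-Cut Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(E,\sets)$ be a set system with affine requirements $\pi_P = 1-\sum_{e\in P}\mu_e$, and let $\rho\in[0,1]^E$ satisfy $\sum_{e\in P}\rho_e\ge\pi_P$ for all $P\in\sets$. We look for a random set with marginals $\rho$ that meets each $P$ with probability at least $\pi_P$. Matuschke proved that such a set exists for all $\mu$ and $\rho$ exactly when the flow-cut gap $\alpha$ of the system equals $1$.

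We extend this theorem to every value of $\alpha$. We determine all pairs consisting of a factor by which the marginals may be exceeded and a monotone guarantee on the hitting probabilities that can be achieved on the systems of gap at most $\alpha$. In particular, for $\alpha>1$ all requirements can be met after multiplying the marginals by $\alpha+\alpha\ln\alpha/(\alpha-1)$. This factor is optimal, and every system of gap $\alpha$ needs a factor of at least $\alpha$. We also find the optimal fraction of the requirements that can be met with the original marginals. It exceeds the known bound $1-1/\eu$ if and only if $\alpha<2$. Both optimal constants are discontinuous at $\alpha=1$: they tend to $2$ and to $\eu/(\eu+1)$, respectively, as $\alpha$ decreases to $1$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $E$ be a finite set and let $\sets$ be a nonempty family of nonempty subsets of $E$. Each element $e$ has a \emph{marginal} $\rho_e\in[0,1]$ and each $P\in\sets$ has a \emph{requirement} $\pi_P\le 1$. A \emph{feasible decomposition} of $\rho$ is the distribution of a random set $S\subseteq E$ with
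\begin{alignat}{2}
  \prob{e\in S} &= \rho_e &\qquad& \forall\, e\in E, \label{eq:marginals}\\
  \prob{S\cap P\neq\emptyset} &\ge \pi_P && \forall\, P\in\sets. \label{eq:hitting}
\end{alignat}
By the union bound, it can only exist if
\begin{align}
  \textstyle\sum_{e\in P}\rho_e \ge \pi_P \qquad\forall\,P\in\sets. \tag{$\star$}\label{eq:cond}
\end{align}
This article is about \emph{affine} requirements, which are given by a vector $\mu\in[0,1]^E$ through
\begin{align}
  \textstyle\pi_P = 1-\sum_{e\in P}\mu_e \qquad\forall\,P\in\sets. \tag{A}\label{eq:affine}
\end{align}
As in~\cite{M24}, we put no further restriction on $\mu$. Some requirements may thus be negative, in which case they are vacuous.

Matuschke~\cite{M25} characterized the systems in which \eqref{eq:cond} guarantees a feasible decomposition for all affine requirements. In every other system, one has to give up something in \eqref{eq:marginals} or in \eqref{eq:hitting}. We determine how much, as a function of the flow-cut gap of the system.

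\subsection{Motivation}

Decompositions of marginals were introduced by Dahan, Amin, and Jaillet~\cite{DAJ} for the analysis of a security game. In a simple game of this kind, an attacker picks $P\in\sets$, pays $\sum_{e\in P}\mu_e$, and gains one unit if $P$ avoids the random set $S$ inspected by a defender. No attack is profitable precisely when \eqref{eq:hitting} holds for the requirements \eqref{eq:affine}. The defender's expected inspection cost is linear in the marginals of $S$, so minimizing it subject to \eqref{eq:cond} is a relaxation of her problem with only $|E|$ variables.

If this relaxation is not exact, she faces two questions. By what factor must she raise the inspection rates $\rho$ in order to deter all attacks? And if she keeps the rates, what fraction of each requirement can she meet? Our main theorem answers both, along with all intermediate questions.

\subsection{The Flow-Cut Gap}

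A \emph{cut} of $(E,\sets)$ is a subset of $E$ that meets every $P\in\sets$. The fractional cuts form the polyhedron
\[
  \textstyle Y_\sets := \left\{y\in\R_+^E \st \sum_{e\in P}y_e\ge 1\ \ \forall\,P\in\sets\right\}.
\]
The \emph{flow-cut gap} $\alpha(\sets)$ is the smallest $\alpha\ge1$ such that
\[
  \min_{C\text{ cut}}\ \sum_{e\in C}u_e \;\le\; \alpha\cdot\min_{y\in Y_\sets}\ \sum_{e\in E}u_ey_e \qquad\forall\,u\in\R_+^E .
\]
By LP duality, the minimum on the right is the value of a maximum flow, i.e., of a maximum fractional packing of members of $\sets$ under the capacities $u$. We have $\alpha(\sets)=1$ if and only if $Y_\sets$ is integral, which is known as the \emph{weak max-flow/min-cut (MFMC) property}. Many systems without this property have a small gap. For example, if $\sets$ is the edge set of a graph with fractional chromatic number $\chi_f$, then $\alpha(\sets)=2-2/\chi_f$~\cite{Singh}.

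\subsection{Previous Results}

Dahan et al.~\cite{DAJ} proved that \eqref{eq:cond} suffices for affine requirements on the $s$-$t$-paths of an acyclic digraph. The main theorem of~\cite{M25} states that \eqref{eq:cond} suffices for all affine requirements if and only if $\alpha(\sets)=1$. For arbitrary systems, the same article shows that independent sampling meets a $(1-1/\eu)$-fraction of every requirement, and it asks for classes of systems with better guarantees~\cite[Section~7.1]{M25}. In subsequent work, Matuschke~\cite{M24} obtained feasible decompositions for several kinds of non-affine requirements, including supermodular ones and those arising from monotone lattice polyhedra, and showed that \eqref{eq:cond} suffices for all requirements exactly in balanced hypergraphs. These results concern exact decompositions.

Bounds on the integrality gap of a covering LP have been transferred to partial covering problems before; see, e.g.,~\cite{IV}. We are not aware of earlier bounds for the decomposition problem that depend on a gap $\alpha>1$.

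\subsection{Our Results}

\begin{enumerate}
\item In Section~\ref{sec:main}, we state our main theorem. For every $\alpha\ge1$, it characterizes the guarantees on marginals and hitting probabilities that hold for all systems of gap at most $\alpha$. They are exactly those achieved by a union of randomly thinned cuts and an independent sample.
\item In Section~\ref{sec:tight}, we prove the harder direction of the theorem, namely that no other construction does better. For this we introduce \emph{circular networks}. Their gap is small for all capacities, although they can contain large random families of sets.
\item In Section~\ref{sec:stretch}, we study the smallest factor $\sigma(\sets)$ by which marginals have to be multiplied so that all affine requirements can be met. For $\alpha=\alpha(\sets)>1$ we show
\[
  \alpha\;\le\;\sigma(\sets)\;\le\;\sigma^*(\alpha):=\alpha+\frac{\alpha\ln\alpha}{\alpha-1},
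\]
where the upper bound is optimal for every $\alpha$. This gives a quantitative version of both directions of the characterization in~\cite{M25}.
\item In Section~\ref{sec:beta}, we keep the marginals and determine the largest fraction $\beta^*(\alpha)$ of the requirements that can be met in all systems of gap at most $\alpha$. It is larger than $1-1/\eu$ if and only if $\alpha<2$, which answers the question from~\cite{M25} for these classes. For $\pi\equiv1$ and $\alpha\le2$, the optimal fraction is $\beta_1^*(\alpha)=1-(\alpha-1)\eu^{1-\alpha}$. We also show that a fraction close to $1$ implies no bound on the gap.
\end{enumerate}
The following table lists some rounded values. It shows that an arbitrarily small violation of the weak MFMC property can cost a constant factor.
\[
\begin{array}{c|ccccc}
 & \alpha=1 & \alpha\downarrow1 & \alpha=4/3 & \alpha=3/2 & \alpha=2\\ \hline
\sigma^*(\alpha) & 1 & 2 & 2.484 & 2.716 & 3.386\\
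\beta^*(\alpha) & 1 & 0.731 & 0.676 & 0.660 & 0.632\\
\beta_1^*(\alpha) & 1 & 1 & 0.761 & 0.697 & 0.632
\end{array}
\]

\subsection{Notation}

We write $y(P):=\sum_{e\in P}y_e$, so that under \eqref{eq:affine}, condition \eqref{eq:cond} reads $\rho+\mu\in Y_\sets$. The sets $\Z_+$ and $\R_+$ contain $0$, and $0^0:=1$.

Let $t\ge0$ and $\varphi:[0,1]\to[0,1]$. We call $(E,\sets)$ \emph{$(t,\varphi)$-decomposable} if for all $\rho,\mu\in[0,1]^E$ with $\rho+\mu\in Y_\sets$ there is a random set $S\subseteq E$ such that, with $\pi$ given by \eqref{eq:affine},
\begin{alignat*}{2}
  \prob{e\in S}&\le t\rho_e &\qquad&\text{for all } e\in E,\\
  \prob{S\cap P\ne\emptyset}&\ge\varphi(\pi_P)&&\text{for all } P\in\sets\text{ with }\pi_P\ge0.
\end{alignat*}
The marginals can be raised to exactly $\min\{1,t\rho_e\}$ by adding elements to $S$ at random, which decreases no hitting probability. Hence the case $t=1$ and $\varphi=\mathrm{id}$ corresponds to feasible decompositions.

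\section{Decompositions and the Flow-Cut Gap}
\label{sec:main}

In this section, we state the characterization and prove its constructive direction. For $z\in[0,1]$, $k\in\Z_+$, and $s\in\R_+$, define
\[
  g_\alpha(z,k,s):=\min\{1,\,\alpha(1-z)\}^k\cdot \eu^{-sz}.
\]

\begin{theorem}\label{thm:main}
Let $\alpha\ge1$, let $t\ge0$, and let $\varphi:[0,1]\to[0,1]$ be nondecreasing. The following are equivalent:
\begin{enumerate}
\item Every set system $(E,\sets)$ with $\alpha(\sets)\le\alpha$ is $(t,\varphi)$-decomposable.\label{s:systems}
\item There is a random pair $(k,s)\in\Z_+\times\R_+$ such that\label{s:pair}
\[
  \ex{\alpha k+s}\le t\qquad\text{and}\qquad \ex{g_\alpha(z,k,s)}\le1-\varphi(z)\quad\forall\,z\in[0,1].
\]
\end{enumerate}
\end{theorem}

The pair $(k,s)$ describes a sampling procedure: take the union of $k$ thinned cuts and of an independent sample at rate $s\rho$. For $\alpha=1$, the choice $(k,s)=(1,0)$ gives the sufficiency of \eqref{eq:cond} under the weak MFMC property. Thinning a cut and sampling independently both appear, separately, in~\cite{M25}. The theorem says that their combinations are optimal for every gap and every monotone target $\varphi$.

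\subsection{Proof of Theorem~\ref{thm:main}: Constructing the Decomposition}

We need the following standard description of integrality gaps; cf.\ Carr and Vempala~\cite{CV}.

\begin{lemma}\label{lem:random-cut}
Let $\alpha\ge1$. Then $\alpha(\sets)\le\alpha$ if and only if for every $y\in Y_\sets$ there is a random cut $T$ with $\prob{e\in T}\le\alpha y_e$ for all $e\in E$.
\end{lemma}
\begin{proof}
Let $Z$ be the sum of $\R_+^E$ and the convex hull of the incidence vectors of all cuts. The second condition says $\alpha Y_\sets\subseteq Z$. The polyhedron $Z$ is described by inequalities $u^\top x\ge\gamma$ with $u\ge0$. So the inclusion holds if and only if $\min_{x\in Z}u^\top x\le\alpha\min_{y\in Y_\sets}u^\top y$ for all $u\ge0$.
\end{proof}

\begin{proof}[Proof that Statement~\ref{s:pair} implies Statement~\ref{s:systems}]
Let $\alpha(\sets)\le\alpha$ and $y:=\rho+\mu\in Y_\sets$. Draw a cut $T$ as in Lemma~\ref{lem:random-cut}. Almost surely, $y_e>0$ for all $e\in T$. Obtain the \emph{thinned cut} $T'$ by discarding each $e\in T$ independently with probability $\mu_e/y_e$. Then $\prob{e\in T'}\le\alpha\rho_e$. As $T$ meets every $P\in\sets$, the set $T'$ can only miss $P$ if an element of $P$ is discarded. Thus
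\[
  \prob{T'\cap P=\emptyset}\le\min\{1,\,\alpha\mu(P)\}=\min\{1,\,\alpha(1-\pi_P)\}.
\]
Now draw $(k,s)$. Given this pair, let $S$ be the union of $k$ independent copies of $T'$ and of a further independent set $R$ that contains each $e\in E$ independently with probability $1-\eu^{-s\rho_e}\le s\rho_e$. Then $\prob{e\in S}\le\ex{\alpha k+s}\rho_e\le t\rho_e$. Given $s$, the set $R$ misses $P$ with probability $\eu^{-s\rho(P)}\le\eu^{-s\pi_P}$, by \eqref{eq:cond}. For $\pi_P\ge0$, we conclude
\[
  \prob{S\cap P=\emptyset}\le\ex{g_\alpha(\pi_P,k,s)}\le1-\varphi(\pi_P).\qedhere
\]
\end{proof}

\paragraph{Computation.}
The procedure accesses $\sets$ only through the distribution of $T$. Suppose that, for any $u\ge0$, a cut of capacity at most $\alpha\min_{y\in Y_\sets}u^\top y$ can be found in polynomial time. Then this distribution can be computed in polynomial time as well~\cite{CV}. Apart from drawing $(k,s)$, all remaining steps are independent coin flips.

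\section{Optimality via Circular Networks}
\label{sec:tight}

In this section, we prove that Statement~\ref{s:systems} of Theorem~\ref{thm:main} implies Statement~\ref{s:pair}. Until the final limit argument, we fix integers $K\ge L\ge2$ and let
\[
  D:=K-L,\qquad \alpha_L:=K/L,\qquad \varepsilon:=L^{-1/2}.
\]
We construct a system of gap at most $\alpha_L$ whose ground set consists of $L$ layers, each of which is a cut. On a suitable subfamily of this system, any set $S$ performs no better, up to a small error, than a random number $k$ of full layers together with an independent sample.

\subsection{Circular Networks and Their Gap}

A \emph{circular network} is a digraph whose node set $E$ is partitioned into \emph{layers} $E_i$, $i\in\Z_L$. Each arc has an integer \emph{advance}, and an arc of advance $d$ leads from some layer $E_i$ to $E_{i+d}$. Loops and parallel arcs are allowed. The arc set consists of
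\begin{itemize}
\item an arbitrary collection of \emph{ordinary arcs}, each of advance $0$ or $1$, and
\item a \emph{reset arc} of advance $1-D$ from every node of $E_i$ to every node of $E_{i+1-D}$, for all $i\in\Z_L$.
\end{itemize}
Note that no arc has advance larger than $1$. The advance $\adv(W)$ of a walk $W$ is the sum of the advances of its arcs. It is a multiple of $L$ if $W$ is closed. We let $\sets$ be the family of node sets of the directed cycles with positive advance, and we assume that there is such a cycle.

The reset arcs allow us to close any walk that has gone around once and then through $D$ further layers. This bounds the gap, no matter how the ordinary arcs are chosen. The proof averages over the position of the overlap, in the spirit of the shifting technique~\cite{Baker}, and then rounds a potential with a random threshold. Winding numbers of cycles are also a standard tool for covering polyhedra of circular matrices; see, e.g.,~\cite{BNTT}.

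\begin{lemma}\label{lem:gap}
Every circular network satisfies $\alpha(\sets)\le\alpha_L$.
\end{lemma}
\begin{proof}
Let $y\in Y_\sets$. For a closed walk $W$ with nodes $v_0,v_1,\dots,v_\ell=v_0$, let $y(W):=\sum_{j=1}^\ell y_{v_j}$. We assign integer \emph{heights} $h_j$ along $W$ such that $v_j\in E_{h_j\bmod L}$ and $h_j-h_{j-1}$ is the advance of the $j$th arc. If $\adv(W)>0$, then $W$ decomposes into cycles of which at least one has positive advance, and so $y(W)\ge1$. We first strengthen this to
\begin{align}
  K\,y(W)\ge\adv(W)\qquad\text{for every closed walk }W.\label{eq:walk}
\end{align}

We may assume $\Delta:=\adv(W)>0$. Extend $W$ periodically in both directions, so that $v_{j+\ell}=v_j$ and $h_{j+\ell}=h_j+\Delta$ for all $j\in\Z$. For $i\in\Z$, let $j(i)$ be the smallest index with $h_{j(i)}\ge i$. Because heights increase by at most $1$ per step, we have $h_{j(i)}=i$ and $h_{j(i)-1}=i-1$. Moreover, $j(i+\Delta)=j(i)+\ell$. The subwalk from index $j(i)$ to index $j(i+K)-1$ has advance $K-1$. Since $(K-1)+(1-D)=L$, a reset arc completes it to a closed walk of advance $L$. Hence
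\[
  \sum_{j=j(i)}^{j(i+K)-1}y_{v_j}\ge1 .
\]
Add these inequalities for $i=0,K,\dots,(\Delta-1)K$. Their index ranges partition the interval from $j(0)$ to $j(\Delta K)-1=j(0)+K\ell-1$, which consists of $K$ full periods. This proves \eqref{eq:walk}.

Give each arc from $v$ to $w$ of advance $d$ the length $Ky_w-d$. By \eqref{eq:walk}, no cycle has negative length. So there is a potential $p\in\R^E$ with $p_w\le p_v+Ky_w-d$ for each such arc. For $i\in\{0,\dots,L-1\}$ and $v\in E_i$, let $\psi_v:=p_v+i$. Draw $\tau$ uniformly from $[0,L)$ and set
\[
  T:=\{v\in E\st(\psi_v-Ky_v,\,\psi_v]\text{ contains a point of }\tau+L\Z\}.
\]
Then $\prob{v\in T}\le Ky_v/L=\alpha_Ly_v$. By Lemma~\ref{lem:random-cut}, it remains to show that $T$ is a cut.

Consider a cycle $v_0,\dots,v_\ell=v_0$ of positive advance and let $x_j:=p_{v_j}+h_j$. Then $x_j\equiv\psi_{v_j}\pmod L$ and $x_j-Ky_{v_j}\le x_{j-1}$. Since $x_\ell-x_0\ge L$, the interval $(x_0,x_\ell]$ contains some $\tau'\in\tau+L\Z$. The first $j$ with $x_j\ge\tau'$ satisfies $x_j-Ky_{v_j}\le x_{j-1}<\tau'\le x_j$. Thus $v_j\in T$.
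\end{proof}

\subsection{Choosing the Ordinary Arcs}
\label{sec:tours}

Let each layer consist of $N$ \emph{active} and $N$ \emph{passive} nodes, where $N$ is chosen below. For $n\in\{0,\dots,K\}$, put
\[
  b:=\min\{n,D\}\qquad\text{and}\qquad a:=n-b\le L.
\]
A \emph{random $n$-tour} is a cyclic sequence of $K$ nodes, generated as follows. Choose a uniformly random set $A\subseteq\Z_L$ of size $a$ and, independently, a uniformly random $j\in\Z_L$. The sequence has one regular position for each layer, in cyclic order. The regular position of layer $j$ is followed by $D$ extra positions, which also belong to layer $j$. The regular positions of the layers in $A$ and the first $b$ extra positions are active, and the other $K-n$ positions are passive. Each position is filled independently with a uniformly random node of its layer and kind.

For a set $S$ of active nodes, let $q_i:=|S\cap E_i|/N$. The probability that a random $n$-tour avoids $S$ is
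\begin{align}
  m_n(S):=\mathbf{E}\Big[\prod_{i\in A}(1-q_i)\Big]\cdot\frac1L\sum_{j\in\Z_L}(1-q_j)^b.\label{eq:miss}
\end{align}
Using Erd\H{o}s's deletion method~\cite{Erdos}, we select a sparse family of tours that nearly attains these probabilities.

\begin{lemma}\label{lem:sparse}
For sufficiently large $N$, there are nonempty families $\tours_0,\dots,\tours_K$, where $\tours_n$ consists of $n$-tours, with the following properties:
\begin{enumerate}
\item No tour repeats a node, and the bipartite incidence graph between the nodes and all selected tours has no cycle of length at most $2K$.
\item For every set $S$ of active nodes and every $n$, the fraction of tours in $\tours_n$ that avoid $S$ is at least $m_n(S)-2\varepsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $n$, draw $M:=L^2N$ random $n$-tours, all independently. For fixed $S$ and $n$, Hoeffding's inequality shows that fewer than $(m_n(S)-\varepsilon)M$ of the $n$-tours avoid $S$ with probability at most $\eu^{-2\varepsilon^2M}=\eu^{-2LN}$. There are $(K+1)2^{LN}$ pairs $(S,n)$. So with probability tending to $1$ as $N\to\infty$, this happens for no pair.

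A \emph{defect} is a tour that repeats a node or a cycle of length $2r$, $2\le r\le K$, in the incidence graph. A random tour repeats a node with probability at most $K^2/N$, and it contains two given distinct nodes with probability at most $K^2/N^2$. The expected number of defects is therefore at most
\[
  (K+1)M\frac{K^2}{N}+\sum_{r=2}^K\Big((K+1)M\cdot2LN\cdot\frac{K^2}{N^2}\Big)^r,
\]
which does not depend on $N$. By Markov's inequality, there are at most $\varepsilon M$ defects with probability tending to $1$.

Fix an outcome with both properties and delete one tour from each defect. For each $n$, between $(1-\varepsilon)M>0$ and $M$ of the $n$-tours remain, and at least $(m_n(S)-2\varepsilon)M$ of them avoid $S$.
\end{proof}

Consider the circular network whose ordinary arcs join consecutive nodes of the tours from Lemma~\ref{lem:sparse}, and let $(E,\sets)$ be its set system. Each selected tour is a cycle of advance $L$, so its node set belongs to $\sets$.

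\begin{lemma}\label{lem:size}
Every $P\in\sets$ has at least $K$ elements.
\end{lemma}
\begin{proof}
Let $C$ be a cycle with $\ell$ arcs and positive advance, so that $\adv(C)\ge L$. If $C$ uses a reset arc, then $L\le(\ell-1)+(1-D)$, that is, $\ell\ge K$.

Otherwise, assign each arc of $C$ to a tour from which it originates. If only one tour is used, then $C$ is that tour and $\ell=K$. If not, $C$ splits into $r$ maximal subpaths assigned to tours $Q_1,\dots,Q_r$, where $2\le r\le\ell$ and cyclically consecutive tours are different. The first nodes $v_1,\dots,v_r$ of these subpaths are distinct. Hence $v_1,Q_1,v_2,\dots,v_r,Q_r,v_1$ is a closed walk in the incidence graph that never immediately reverses an edge. It contains a cycle of length at most $2r$, and Lemma~\ref{lem:sparse} gives $\ell\ge r>K$.
\end{proof}

\subsection{From Sets to Pairs $(k,s)$}

The next lemma extracts a random pair from a set $S$. The layers in which $S$ is dense determine $k$, and the other layers determine $s$. It is essential that the pair does not depend on $n$.

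\begin{lemma}\label{lem:extract}
Let $S$ be a set of active nodes and let $q:=\sum_{i\in\Z_L}q_i$. There is a random pair $(k,s)\in\Z_+\times\R_+$ with $\ex{\alpha_Lk+s}=\alpha_Lq$ and
\[
  m_n(S)\ge\ex{g_{\alpha_L}(n/K,k,s)}-3\varepsilon\alpha_Lq\qquad\forall\,n\in\{0,\dots,K\}.
\]
\end{lemma}
\begin{proof}
Let $H:=\{i\in\Z_L\st q_i>\varepsilon\}$ and $q':=\sum_{i\notin H}q_i$. Let $k$ be a sum of independent Bernoulli variables with means $q_i$, $i\in H$, and let $s:=\alpha_Lq'$. Then $\ex{\alpha_Lk+s}=\alpha_Lq$.

Fix $n$, with $a$ and $b$ as above, and let $c:=a/L$. We bound the two factors of \eqref{eq:miss} separately. We use that $0\le\eu^{-x}-(1-x)\le x^2$ for $x\in[0,1]$, and that $|\prod_ix_i-\prod_ix'_i|\le\sum_i|x_i-x'_i|$ for numbers $x_i,x_i'\in[0,1]$.

For the first factor, let $A'$ contain each $i\in\Z_L$ independently with probability $c$. We can generate $A$ from $A'$ by adding or removing uniformly random indices until the size is $a$. By symmetry, each $i$ lies in the symmetric difference of $A$ and $A'$ with probability
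\[
  \frac{\ex{\,\big||A'|-a\big|\,}}{L}\le\frac{\sqrt{Lc(1-c)}}{L}\le\varepsilon .
\]
Together with $\sum_{i\notin H}q_i^2\le\varepsilon q$ and $\prod_{i\in H}(1-cq_i)=\ex{(1-c)^k}$, this yields
\begin{align}
  \mathbf{E}\Big[\prod_{i\in A}(1-q_i)\Big]\;\ge\;\prod_{i\in\Z_L}(1-cq_i)-\varepsilon q\;\ge\;\ex{(1-c)^k}\eu^{-aq'/L}-2\varepsilon q.\label{eq:first}
\end{align}

For the second factor, let $\bar q_j:=q_j$ for $j\notin H$ and $\bar q_j:=0$ for $j\in H$. If $j\notin H$, then $(1-q_j)^b\ge\eu^{-b\bar q_j}-D\varepsilon q_j$. If $j\in H$, then $(1-q_j)^b\ge0\ge\eu^{-b\bar q_j}-q_j/\varepsilon$. Since $1/\varepsilon=L\varepsilon$, the error is at most $K\varepsilon q_j$ in both cases. By Jensen's inequality,
\begin{align}
  \frac1L\sum_{j\in\Z_L}(1-q_j)^b\;\ge\;\eu^{-bq'/L}-\varepsilon\alpha_Lq.\label{eq:second}
\end{align}

In \eqref{eq:first} and \eqref{eq:second}, the left-hand sides and the main terms on the right lie in $[0,1]$. Hence
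\[
  m_n(S)\ge\ex{(1-c)^k}\eu^{-nq'/L}-(2+\alpha_L)\varepsilon q.
\]
The lemma follows because $1-c=\min\{1,\alpha_L(1-n/K)\}$, $nq'/L=sn/K$, and $2+\alpha_L\le3\alpha_L$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: Passing to the Limit}

\begin{proof}[Proof that Statement~\ref{s:systems} implies Statement~\ref{s:pair}]
For $L\ge2$, let $K:=\lfloor\alpha L\rfloor$ and consider the system $(E,\sets)$ from Section~\ref{sec:tours}. By Lemma~\ref{lem:gap}, its gap is at most $\alpha_L\le\alpha$. Let $(\rho_e,\mu_e):=(1/K,0)$ for active nodes and $(\rho_e,\mu_e):=(0,1/K)$ for passive nodes. Then $\rho+\mu\in Y_\sets$ by Lemma~\ref{lem:size}, and every tour in $\tours_n$ has requirement $n/K$.

Let $S$ be the random set provided by Statement~\ref{s:systems}. Almost surely it contains only active nodes, and $\ex{q_i}\le t/K$ for every layer. Thus $\ex{\alpha_Lq}\le t$. Draw $S$, and then draw a pair $(k_L,s_L)$ as in Lemma~\ref{lem:extract}. This pair satisfies
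\begin{align}
  \ex{\alpha_Lk_L+s_L}\le t.\label{eq:budget}
\end{align}
Each tour in $\tours_n$ avoids $S$ with probability at most $1-\varphi(n/K)$. Averaging over $\tours_n$ and applying Lemmas~\ref{lem:sparse} and~\ref{lem:extract}, we obtain
\begin{align}
  1-\varphi(n/K)\;\ge\;\ex{m_n(S)}-2\varepsilon\;\ge\;\ex{g_{\alpha_L}(n/K,k_L,s_L)}-\frac{3t+2}{\sqrt L}.\label{eq:profile}
\end{align}

Now let $L\to\infty$, so that $\alpha_L\to\alpha$. By \eqref{eq:budget} and Markov's inequality, the distributions of the pairs $(k_L,s_L)$ are tight. A subsequence therefore converges in distribution to a random pair $(k,s)\in\Z_+\times\R_+$. By Skorokhod's representation theorem, we may assume that it converges almost surely. In particular, $k_L=k$ eventually. Fatou's lemma and \eqref{eq:budget} give $\ex{\alpha k+s}\le t$.

For $z\in[0,1]$, apply \eqref{eq:profile} with $n=\lceil zK\rceil$. The left-hand side is at most $1-\varphi(z)$, because $\varphi$ is nondecreasing. Along the subsequence, the right-hand side tends to $\ex{g_\alpha(z,k,s)}$ by bounded convergence. This proves Statement~\ref{s:pair}.
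\end{proof}

We remark that long cycles through passive nodes can have negative requirements in this construction. Thus, unlike the constructive direction, the optimality proof uses that $\mu$ is unrestricted in \eqref{eq:affine}. The optimality result for $\pi\equiv1$ in Section~\ref{sec:beta} is not affected by this convention.

\section{Meeting the Requirements with Larger Marginals}
\label{sec:stretch}

In this section, we insist on \eqref{eq:hitting} and relax \eqref{eq:marginals}. Let $\sigma(\sets)$ be the infimum of all $t\ge1$ for which $(E,\sets)$ is $(t,\mathrm{id})$-decomposable. In the game from the introduction, the defender's optimal cost is at most $\sigma(\sets)$ times the value of the relaxation. Define $\sigma^*(1):=1$ and $\sigma^*(\alpha):=\alpha+\alpha\ln\alpha/(\alpha-1)$ for $\alpha>1$.

\begin{theorem}\label{thm:stretch}
Every set system satisfies $\alpha(\sets)\le\sigma(\sets)\le\sigma^*(\alpha(\sets))$. Moreover, for every $\alpha\ge1$,
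\[
  \sup\{\sigma(\sets)\st\alpha(\sets)\le\alpha\}=\sigma^*(\alpha).
\]
\end{theorem}

In particular, $\sigma(\sets)=1$ if and only if $\alpha(\sets)=1$, which is the characterization from~\cite{M25}. Since $\ln\alpha\le\alpha-1$, we have $\sigma^*(\alpha)\le\min\{2\alpha,\ \alpha+\ln\alpha+1\}$. So the gap of any system determines $\sigma(\sets)$ up to a factor of $2$, and letting $\alpha\downarrow1$ shows that this factor cannot be improved.

\begin{proof}
Suppose $(E,\sets)$ is $(t,\mathrm{id})$-decomposable and let $y\in Y_\sets$. Choose $\mu:=0$ and $\rho_e:=\min\{1,y_e\}$. The resulting random set is almost surely a cut, and its marginals are at most $ty$. Lemma~\ref{lem:random-cut} gives $\alpha(\sets)\le t$. Hence $\alpha(\sets)\le\sigma(\sets)$.

By Theorem~\ref{thm:main}, the other claims follow once we show that $\sigma^*(\alpha)$ is the minimum of $\ex{\alpha k+s}$ over all random pairs with
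\begin{align}
  \ex{g_\alpha(z,k,s)}\le1-z\qquad\forall\,z\in[0,1].\label{eq:exact}
\end{align}
The constraint for $z=1$ forces $k\ge1$ almost surely. If $\alpha=1$, the pair $(1,0)$ is thus optimal.

Let $\alpha>1$ and $\theta:=1-1/\alpha$. The constraint for $z=\theta$ reads $\ex{\eu^{-\theta s}}\le1/\alpha$. By Jensen's inequality, it implies $\ex{s}\ge s^*:=(\ln\alpha)/\theta$. Hence $\ex{\alpha k+s}\ge\alpha+s^*=\sigma^*(\alpha)$.

Conversely, the deterministic pair $(1,s^*)$ satisfies \eqref{eq:exact}. For $z\ge\theta$, this follows from $\alpha\eu^{-s^*z}\le1$. For $z\le\theta$, we need $\eu^{-s^*z}\le1-z$. This holds by convexity, because the two sides agree at $z=0$ and at $z=\theta$.
\end{proof}

\section{Approximately Feasible Decompositions}
\label{sec:beta}

In this section, we insist on \eqref{eq:marginals} and relax \eqref{eq:hitting}. Following~\cite{M25}, a decomposition is \emph{$\beta$-approximately feasible} if it satisfies \eqref{eq:marginals} and meets each $P\in\sets$ with probability at least $\beta\pi_P$. Let $\beta(\sets)$ be the supremum of all $\beta\in[0,1]$ for which such a decomposition exists whenever \eqref{eq:affine} and \eqref{eq:cond} hold. Define $\beta_1(\sets)$ in the same way, but only for $\pi\equiv1$. Finally, let $\beta^*(\alpha)$ and $\beta_1^*(\alpha)$ be the infima of these two quantities over all systems with $\alpha(\sets)\le\alpha$. Both equal $1$ for $\alpha=1$.

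\begin{theorem}\label{thm:beta}
For $1<\alpha\le2$ and $\theta:=1-1/\alpha$, we have
\begin{align*}
  \beta^*(\alpha)&=\max_{r\in[\alpha-1,\,1]}\ \min\left\{\frac{\alpha(1-\eu^{-\theta r})}{\alpha-r},\ \ 1-\frac{(\alpha-1)\eu^{-r}}{\alpha-r}\right\},\\
  \beta_1^*(\alpha)&=1-(\alpha-1)\eu^{1-\alpha}.
\end{align*}
Both values are larger than $1-1/\eu$ for $\alpha<2$, whereas $\beta^*(\alpha)=\beta_1^*(\alpha)=1-1/\eu$ for all $\alpha\ge2$. Furthermore, $\lim_{\alpha\downarrow1}\beta^*(\alpha)=\eu/(\eu+1)$.
\end{theorem}

An optimal procedure flips one biased coin and returns either a single thinned cut or an independent sample. In contrast to Theorem~\ref{thm:stretch}, there is no bound in the opposite direction.

\begin{theorem}\label{thm:no-converse}
For every $\alpha\ge1$ and every $\beta<1$, there is a set system with $\alpha(\sets)\ge\alpha$ and $\beta(\sets)\ge\beta$.
\end{theorem}

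\subsection{Proof of Theorem~\ref{thm:beta}}

Let $1<\alpha\le2$. For $r\in[\alpha-1,1]$, denote the first and second expression in the minimum by $f_0(r)$ and $f_1(r)$, respectively. For a random pair $(k,s)$, let
\[
  h(z):=1-\ex{g_\alpha(z,k,s)}.
\]
The \emph{$r$-mixture} is the pair that equals $(1,0)$ with probability $\lambda:=(1-r)/(\alpha-r)$ and $(0,r)$ otherwise. It satisfies $\ex{\alpha k+s}=1$ and
\begin{align}
  h(z)=\lambda\alpha\max\{0,z-\theta\}+(1-\lambda)(1-\eu^{-rz}).\label{eq:mixture}
\end{align}
In particular, it has $h(\theta)/\theta=f_0(r)$ and $h(1)=f_1(r)$. The next lemma provides Lagrange multipliers that certify its optimality.

\begin{lemma}\label{lem:dual}
For each $r\in[\alpha-1,1]$, there are $w_0\ge0$ and $w_1>0$, with $w_0=0$ if $r=\alpha-1$, such that every random pair with $\ex{\alpha k+s}\le1$ satisfies
\[
  w_0\,h(\theta)/\theta+w_1h(1)\le w_0f_0(r)+w_1f_1(r).
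\]
\end{lemma}
\begin{proof}
Let
\[
  w_0:=\frac{r-(\alpha-1)}{\eu^{-\theta r}+(1-\eu^{-\theta r})/\theta}\qquad\text{and}\qquad w_1:=\eu^r\left(1-w_0\eu^{-\theta r}\right).
\]
The numerator of $w_0$ lies in $[0,1)$ and its denominator is at least $1$. So $0\le w_0<1$ and $w_1>0$. Consider
\[
  G(k,s):=\frac{w_0}{\theta}\big(1-g_\alpha(\theta,k,s)\big)+w_1\big(1-g_\alpha(1,k,s)\big)-\alpha k-s .
\]
Here $g_\alpha(\theta,k,s)=\eu^{-\theta s}$, while $g_\alpha(1,k,s)$ equals $\eu^{-s}$ for $k=0$ and $0$ for $k\ge1$.

The function $G(0,\cdot)$ is concave, and its derivative at $r$ is $w_0\eu^{-\theta r}+w_1\eu^{-r}-1=0$. Hence $G(0,s)\le G(0,r)$. For $k\ge1$, we have $G(k,s)\le w_0s+w_1-\alpha-s\le G(1,0)$. Finally,
\[
  G(1,0)-G(0,r)=w_1\eu^{-r}-w_0\frac{1-\eu^{-\theta r}}{\theta}-\alpha+r=0
\]
by the choice of $w_0$ and $w_1$. Thus the $r$-mixture is supported on maximizers of $G$, and the maximum of $G$ equals $w_0f_0(r)+w_1f_1(r)-1$. For any random pair with $\ex{\alpha k+s}\le1$, we have $\ex{G(k,s)}\ge w_0h(\theta)/\theta+w_1h(1)-1$, which proves the lemma.
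\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:beta}]
We start with affine requirements and $1<\alpha\le2$. By Theorem~\ref{thm:main}, $\beta^*(\alpha)$ is the supremum of all $\beta$ for which some random pair satisfies $\ex{\alpha k+s}\le1$ and $h(z)\ge\beta z$ on $[0,1]$.

On $[\alpha-1,1]$, the function $f_0$ is increasing. The function $f_1$ is strictly decreasing, because the derivative of $\eu^{-r}/(\alpha-r)$ has the sign of $r-(\alpha-1)$. Moreover,
\[
  f_0(1)=(1-\eu^{-\theta})/\theta>1-1/\eu=f_1(1).
\]
Let $r^*$ be the smallest $r\in[\alpha-1,1]$ with $f_0(r)\ge f_1(r)$. Then $r^*=\alpha-1$ or $f_0(r^*)=f_1(r^*)$. In both cases, the maximum in the theorem equals $f_1(r^*)$.

For the $r^*$-mixture, the inequality $h(z)\ge f_1(r^*)z$ holds at $z\in\{0,\theta,1\}$. By \eqref{eq:mixture}, $h$ is concave on $[0,\theta]$ and on $[\theta,1]$, so the inequality holds on all of $[0,1]$. Conversely, suppose some pair with $\ex{\alpha k+s}\le1$ satisfies $h(z)\ge\beta z$ on $[0,1]$. Lemma~\ref{lem:dual} for $r=r^*$ gives
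\[
  (w_0+w_1)\beta\le w_0f_0(r^*)+w_1f_1(r^*)=(w_0+w_1)f_1(r^*),
\]
where we use that $w_0=0$ or $f_0(r^*)=f_1(r^*)$. Hence $\beta^*(\alpha)=f_1(r^*)$. If $\alpha<2$, then $r^*<1$ by continuity, and so $\beta_1^*(\alpha)\ge\beta^*(\alpha)>1-1/\eu$.

We next consider $\pi\equiv1$. Let $\varphi_\beta(1):=\beta$ and $\varphi_\beta(z):=0$ for $z<1$. Theorem~\ref{thm:main}, applied to the $(\alpha-1)$-mixture, gives $\beta_1^*(\alpha)\ge f_1(\alpha-1)=1-(\alpha-1)\eu^{1-\alpha}$. For the converse, let $0\le\beta<\beta_1^*(\alpha)$. We claim that every system with $\alpha(\sets)\le\alpha$ is $(1,\varphi_\beta)$-decomposable. Given $\mu$, only the family $\sets':=\{P\in\sets\st\mu(P)=0\}$ matters. We may assume that it is nonempty, and it suffices to show $\alpha(\sets')\le\alpha$. Any $y\in Y_{\sets'}$ becomes a point of $Y_\sets$ when its entries on the support of $\mu$ are replaced by $1$. Take a random cut of $\sets$ for this point as in Lemma~\ref{lem:random-cut} and remove the support of $\mu$ from it. The result is a random cut of $\sets'$ with marginals at most $\alpha y$, which proves the claim. Theorem~\ref{thm:main} now yields a pair with $\ex{\alpha k+s}\le1$ and $h(1)\ge\beta$. Lemma~\ref{lem:dual} for $r=\alpha-1$ shows $\beta\le f_1(\alpha-1)$.

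For $\alpha\ge2$, we obtain $\beta^*(\alpha)\le\beta_1^*(\alpha)\le\beta_1^*(2)=1-1/\eu$. The pair $(0,1)$ attains this bound, as $1-\eu^{-z}\ge(1-1/\eu)z$ on $[0,1]$.

It remains to compute the limit for $\alpha\downarrow1$. With $\kappa:=(\alpha-1)/(\alpha-r^*)$, we have
\[
  f_0(r^*)=\kappa\,\frac{1-\eu^{-\theta r^*}}{\theta}\qquad\text{and}\qquad f_1(r^*)=1-\kappa\eu^{-r^*}.
\]
Since $\kappa\ge f_0(r^*)\ge f_1(r^*)\ge1-1/\eu$, we get $r^*\to1$. So for $\alpha$ close to $1$, we have $r^*>\alpha-1$ and hence $f_0(r^*)=f_1(r^*)$. As $\theta\to0$, this equation gives $\kappa\to1/(1+1/\eu)$, and therefore $\beta^*(\alpha)\to\eu/(\eu+1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:no-converse}}

We use two classical results. By a theorem of Kleitman~\cite{Kleitman}, a subset of $\{0,1\}^n$ of Hamming diameter at most $2d<n$, with $d\in\Z_+$, has at most $\sum_{i=0}^d\binom ni$ elements. And if $F$ is the edge set of a graph, then all extreme points of $Y_F$ have entries in $\{0,\frac12,1\}$~\cite{NT}.

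\begin{proof}[Proof of Theorem~\ref{thm:no-converse}]
Let $\delta\in(0,1)$. Consider the graph $(V,F)$ on $V=\{0,1\}^n$ in which two points are adjacent if their Hamming distance is at least $(1-\delta)n$. By Kleitman's theorem, its independent sets have size $o(2^n)$. Fix $n$ so large that every vertex cover contains at least $\frac34|V|$ points.

We compose this graph with itself. Let $E^0$ be a singleton, let $\sets^0:=\{E^0\}$, and define
\[
  E^{j+1}:=V\times E^j,\qquad
  \sets^{j+1}:=\big\{(\{u\}\times P_u)\cup(\{v\}\times P_v)\st\{u,v\}\in F,\ P_u,P_v\in\sets^j\big\}.
\]
If $C$ is a cut of $\sets^{j+1}$, then the points $v$ for which $\{e\st(v,e)\in C\}$ is a cut of $\sets^j$ form a vertex cover. By induction, every cut of $\sets^j$ has at least $(3/4)^j|E^j|$ elements. All members of $\sets^j$ have size $2^j$, so the constant vector $2^{-j}$ is a fractional cut. Hence $\alpha(\sets^j)\ge(3/2)^j$.

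We claim that for all $\rho,\mu\in\R_+^{E^j}$ with $\rho+\mu\in Y_{\sets^j}$, there is a random set with marginals at most $\rho$ that meets each $P\in\sets^j$ with probability at least $(1-\delta)^j(1-\mu(P))$. This gives $\beta(\sets^j)\ge(1-\delta)^j$, and the theorem follows by choosing first $j$ and then $\delta$.

For $j=0$, include the only element $e$ with probability $\min\{1,\rho_e\}$. For the step from $j$ to $j+1$, let
\[
  y_v:=\min_{P\in\sets^j}(\rho+\mu)(\{v\}\times P)\qquad\text{for }v\in V.
\]
Then $y\in Y_F$, so there is a random vector $\xi\in Y_F\cap\{0,\frac12,1\}^V$ with $\ex{\xi}\le y$. Independently, choose a coordinate $i$ and a bit $x$ uniformly at random, and let
\[
  U:=\{v\in V\st\xi_v=1\}\cup\{v\in V\st\xi_v=\tfrac12,\ v_i=x\}.
\]
Then $\prob{v\in U}\le y_v$. For each $v$ with $y_v>0$, apply the induction hypothesis to the restrictions of $\rho/y_v$ and $\mu/y_v$ to $\{v\}\times E^j$. Let $S_v$ be the resulting set, drawn independently of $(\xi,i,x)$. The set $S:=\bigcup_{v\in U}S_v$ has marginals at most $\rho$.

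Consider $P=(\{u\}\times P_u)\cup(\{v\}\times P_v)\in\sets^{j+1}$. For $w\in\{u,v\}$, let $\nu_w:=\mu(\{w\}\times P_w)/y_w$ if $y_w>0$, and $\nu_w:=0$ otherwise. If $y_w>0$, then $S_w$ meets $P$ with probability at least $(1-\delta)^j\max\{0,1-\nu_w\}$. Now condition on $\xi$. Either one of $\xi_u,\xi_v$ equals $1$, and then the corresponding point is in $U$. Or both equal $\frac12$, and then each of the events $U\cap\{u,v\}=\{u\}$ and $U\cap\{u,v\}=\{v\}$ has probability at least $(1-\delta)/2$. In both cases,
\[
  \prob{S\cap P\ne\emptyset\mid\xi}\ge(1-\delta)^{j+1}(1-\xi_u\nu_u-\xi_v\nu_v).
\]
Since $\ex{\xi_u\nu_u+\xi_v\nu_v}\le\mu(P)$, taking expectations completes the induction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Baker}
B.~S. Baker.
Approximation algorithms for NP-complete problems on planar graphs.
\emph{Journal of the ACM} 41:153--180, 1994.

\bibitem{BNTT}
S.~Bianchi, G.~Nasini, P.~Tolomei, and L.~M. Torres.
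On dominating set polyhedra of circular interval graphs.
arXiv:1712.07057, 2017.

\bibitem{CV}
R.~Carr and S.~Vempala.
Randomized metarounding.
\emph{Random Structures \& Algorithms} 20:343--352, 2002.

\bibitem{DAJ}
M.~Dahan, S.~Amin, and P.~Jaillet.
Probability distributions on partially ordered sets and network interdiction games.
\emph{Mathematics of Operations Research} 47:458--484, 2022.

\bibitem{Erdos}
P.~Erd\H{o}s.
Graph theory and probability.
\emph{Canadian Journal of Mathematics} 11:34--38, 1959.

\bibitem{IV}
T.~Inamdar and K.~Varadarajan.
On the partition set cover problem.
arXiv:1809.06506, 2018.

\bibitem{Kleitman}
D.~J. Kleitman.
On a combinatorial conjecture of Erd\H{o}s.
\emph{Journal of Combinatorial Theory} 1:209--214, 1966.

\bibitem{M24}
J.~Matuschke.
Decomposing probability marginals beyond affine requirements.
In \emph{Integer Programming and Combinatorial Optimization (IPCO)}, 2024. arXiv:2311.03346.

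\bibitem{M25}
J.~Matuschke.
Decomposition of probability marginals for security games in max-flow/min-cut systems.
\emph{Mathematical Programming}, pages 611--640, 2025. doi:10.1007/s10107-024-02144-6. arXiv:2211.04922.

\bibitem{NT}
G.~L. Nemhauser and L.~E. Trotter.
Properties of vertex packing and independence system polyhedra.
\emph{Mathematical Programming} 6:48--61, 1974.

\bibitem{Singh}
M.~Singh.
Integrality gap of the vertex cover linear programming relaxation.
arXiv:1907.11209, 2019.

\end{thebibliography}

\end{document}
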